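\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\us}{\underline s}
\newcommand{\uu}{\underline u}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Exact Conditions for the First-Order Approach in Moral Hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask at which reservation utilities the first-order approach (FOA) solves the moral hazard problem with limited liability. Azevedo and Wolff (2025) give sufficient conditions for its validity at high reservation utility. Under a moment condition, we replace these with a criterion that is necessary and sufficient up to ties: an explicit limit contract must be incentive compatible. The criterion covers all bounded and all CRRA utility functions, and puts no shape restriction on the output distribution.

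We also characterize the utility functions for which validity is governed by a single threshold in every exponential family, and we bound the threshold. With quadratic cost and Jewitt's condition on utility, the FOA is valid at every feasible nonnegative reservation wage for Poisson, gamma, geometric, and binomial output. For Gaussian output it is valid once reservation utility exceeds the utility of a zero wage by $(1-\pi/4)c''\sigma^2$, and this constant is best possible. Both bounds hold for all intended actions at once.
\end{abstract}

\section{Introduction}

In the moral hazard problem, a principal wants an agent to take a hidden action $a_0$. She can only offer a wage $w(y)\geq0$ that depends on noisy output $y$, and she must give the agent a reservation utility $\bar U$.

The first-order approach replaces the agent's optimization problem by its first-order condition. It delivers a formula for the contract \citep{holmstrom1979}, but under that contract the agent may prefer a distant action \citep{mirrlees1999}. The classical conditions that rule this out \citep{rogerson1985,jewitt1988} do not cover basic specifications with limited liability.

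\citet{aw2025}, henceforth AW, showed that the approach often becomes valid when $\bar U$ is high. Their main theorem requires enough risk aversion, together with a large enough region of bad outcomes whose density is convex in the action. It leaves three questions. Are these conditions needed? Once the approach is valid, does it stay valid as $\bar U$ rises? And how high must $\bar U$ be?

Our main result, Theorem~\ref{thm:limit}, answers the first question. As $\bar U$ rises, the relaxed contract approaches a limit that we compute. The first-order approach is eventually valid if the limit is strictly incentive compatible, and eventually fails if the limit is not incentive compatible. Under our moment condition, both branches of AW's theorem are special cases.

Theorem~\ref{thm:threshold} answers the second question. Let $A$ and $P$ be absolute risk aversion and prudence. Validity persists at higher $\bar U$ in every exponential family if and only if $(3A-P)/u'$ is nondecreasing. Theorem~\ref{thm:explicit} answers the third for the standard distributions with quadratic cost. In AW's leading calibration, it proves validity at every reservation wage of at least \$1,821, whatever the intended action.

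Two ideas drive the results. First, an increasing contract is a mixture of one-step contracts, and at high $\bar U$ the mixing weights settle down. Second, under the condition of Theorem~\ref{thm:threshold}, a rise in $\bar U$ changes the contract by a hump-shaped function. In an exponential family, such a change lowers the gain from every deviation.

Section~\ref{sec:example} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:main} states the main results and Section~\ref{sec:proof} proves them, with details in the Appendix. Section~\ref{sec:applications} gives explicit thresholds. Section~\ref{sec:discussion} covers counterexamples, remaining gaps, and earlier work.

\section{Clarifying Example}\label{sec:example}

Consider the following \textbf{two-project example}. Two independent projects each succeed with probability $p(a)$, where $p(a_0)=1/2$ and $p'(a_0)=1$. Output $y\in\{0,1,2\}$ counts the successes, and the contract gives the agent utility $x_y$. Expected utility from wages is
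\begin{equation}\label{eq:two}
\frac{x_0+2x_1+x_2}{4}+(x_2-x_0)\bigl(p(a)-\tfrac12\bigr)+(x_0-2x_1+x_2)\bigl(p(a)-\tfrac12\bigr)^2 .
\end{equation}
The agent's first-order condition fixes $x_2-x_0$ at the marginal cost of effort, $\kappa$. Gains from deviating therefore depend on the contract only through its curvature $x_0-2x_1+x_2$.

At very low reservation utility the principal pays only for two successes, and the curvature is $\kappa$. When limited liability is slack, she instead spaces $1/u'$ evenly across the three outcomes. As reservation utility rises, the curvature tends to $-\kappa$ if utility is bounded, to $-2\log\cosh(\kappa/2)$ under log utility, and to $0$ under CRRA utility with coefficient $\gamma<1$. These three limits are a step, a logarithm, and a straight line. Theorem~\ref{thm:limit} finds the same three shapes for general distributions.

The approach to the limit need not be monotone. For $\gamma\in(1/2,1)$ the curvature turns negative and then climbs back toward zero, so higher reservation utility can make deviations more attractive. Theorem~\ref{thm:threshold} identifies the utility functions for which this cannot happen.

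\section{Model}\label{sec:model}
\subsection{Model}

We use AW's model. The agent picks $a$ from a compact interval $\mathcal A\subseteq\mathbb R_+$ at cost $c(a)$. Output $Y$ has density $f(y\mid a)>0$ with respect to a measure $\nu$, and $\E_a$ denotes expectation under action $a$. With initial wealth $w_0$ and wage $w(y)\geq0$, the agent obtains
\[
U(w,a):=\E_a\,u\bigl(w_0+w(Y)\bigr)-c(a).
\]
Fix an interior \textbf{intended action} $a_0$ and write $\E:=\E_{a_0}$. The \textbf{cost-minimization problem} minimizes $\E w(Y)$ subject to $U(w,a_0)\geq\bar U$ and
\begin{equation}\tag{GIC}\label{GIC}
U(w,a_0)\geq U(w,a)\quad\text{for all }a\in\mathcal A.
\end{equation}
The \textbf{relaxed problem} replaces \eqref{GIC} by
\begin{equation}\tag{LIC}\label{LIC}
U_a(w,a_0)=0.
\end{equation}
The first-order approach is \textbf{valid} at $\bar U$ if every solution of the relaxed problem solves the cost-minimization problem. Let $U_R$ be the supremum of the $\bar U$ at which the relaxed problem is feasible. A statement holds \textbf{at high reservation utility} if it holds on $[U^*,U_R)$ for some $U^*<U_R$.

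\subsection{Assumptions and notation}

\textbf{Notation.} The \textbf{score} is $s(y):=f_a(y\mid a_0)/f(y\mid a_0)$. Let $S:=s(Y)$, with essential infimum $\us$ and supremum $\bar s$. Write
\[
\kappa:=c'(a_0),\quad \underline c'':=\min_{\mathcal A}c'',\quad \uu:=u(w_0),\quad \bar u:=\lim_{W\to\infty}u(W),\quad \Delta u:=\bar u-\uu,
\]
and $A:=-u''/u'$, $P:=-u'''/u''$. Let $k:=u^{-1}$, with $k'(x):=\infty$ for $x\geq\bar u$. The \textbf{link function} is $\ell(z):=(k')^{-1}(\max\{z,m_0\})$, where $m_0:=1/u'(w_0)$. We describe contracts by the utility $v(t)$ they give at score $t$. Contracts of the form $v(t)=\ell(\lambda+\mu t)$ are \textbf{canonical}. In these units, \eqref{LIC} reads $\E[v(S)S]=\kappa$.

\medskip\noindent\textbf{Maintained assumptions.} These are AW's. The function $f(y\mid\cdot)$ is $C^2$ for almost every $y$. Utility is $C^3$ on $[w_0,\infty)$, with $u'>0$, $u''<0$, and $u'\to0$ at infinity. Cost is $C^2$ and strictly convex. Feasible contracts have finite expected wage and utility at each action, and expected utility can be differentiated twice under the integral. Canonical contracts are feasible, and their expected utility, marginal incentive, and cost are continuous in $(\lambda,\mu)$. Finally,
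\begin{equation}\label{eq:implement}
0<\kappa<\Delta u\,\E[S_+].
\end{equation}
Since $\E S=0$, this gives $\us<0<\bar s$.

Theorem~\ref{thm:limit} uses one further assumption on output.

\begin{condition}[Moments]\label{cond:moments}
Let $D(y):=\sup_a|f_{aa}(y\mid a)|$. For every $n$, the function $(1+|s|)^n(f(\cdot\mid a_0)+D)$ is $\nu$-integrable. If $\us>-\infty$, then $D/f(\cdot\mid a_0)$ is bounded on $\{s\leq q\}$ for some $q>\us$.
\end{condition}

Theorem~\ref{thm:threshold} uses a shape restriction.

\begin{condition}[Convex likelihood ratios]\label{cond:convex}
For each $a$, there is a convex function $r_a$ on the convex hull of the support of $S$ such that $\E[f(Y\mid a)/f(Y\mid a_0)\mid S]=r_a(S)$.
\end{condition}

By an \textbf{exponential family} we mean $f(y\mid a)=f_0(y)\exp(\eta(a)T(y)-\Lambda(a))$, where $\eta$ is $C^2$, $\eta'>0$, and $\eta(\mathcal A)$ lies in the interior of the natural parameter space. These families satisfy both conditions. Student-$t$ location families satisfy Condition~\ref{cond:moments}. Appendix~\ref{app:remarks} checks these claims.

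\begin{definition}[Regular utility]
Utility is \textbf{regular} if it is of one of three types.
\begin{itemize}
\item \emph{Type I:} $\bar u<\infty$.
\item \emph{Type II:} $\bar u=\infty$, and $u'/A$ tends to a finite limit $\rho\geq0$.
\item \emph{Type III:} $u'/A\to\infty$, $P/A$ is bounded, and $u(W)\leq(u'(W)/A(W))^n$ for some $n$ and all large $W$.
\end{itemize}
\end{definition}

CARA utility and CRRA utility with $\gamma>1$ are of type I. Log utility is of type II with $\rho=1$. CRRA utility with $\gamma<1$ is of type III.

\medskip\noindent\textbf{Deviation gains.} Define the averaged second derivatives
\[
g_a(y):=\int_0^1 2(1-r)f_{aa}\bigl(y\mid a_0+r(a-a_0)\bigr)dr,\qquad
c_2(a):=\int_0^1 2(1-r)c''\bigl(a_0+r(a-a_0)\bigr)dr,
\]
and let $Q_a[v]:=\int v(s(y))g_a(y)\,d\nu(y)$. Note that $\int g_a\,d\nu=0$ and $|g_a|\leq D$. By Taylor's formula, a contract that satisfies \eqref{LIC} has
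\begin{equation}\label{eq:gain}
U(v,a)-U(v,a_0)=\tfrac12(a-a_0)^2\bigl(Q_a[v]-c_2(a)\bigr).
\end{equation}
For $q\in(\us,\bar s)$, let
\[
K(q):=\E[S\ind\{S>q\}]>0,\qquad H_a(q):=\int_{\{s>q\}}g_a\,d\nu,\qquad \tau_a(q):=\frac{\kappa H_a(q)}{K(q)}.
\]
Thus $\tau_a(q)$ is the value of $Q_a$ for a one-step contract with cutoff $q$, scaled to satisfy \eqref{LIC}. Penalties on the very worst scores are described by
\[
\tau^+(a):=\limsup_{a'\to a,\ q\downarrow\us}\tau_{a'}(q),\qquad
\tau^-(a):=\liminf_{q\downarrow\us}\tau_a(q),
\]
where $a'=a$ is allowed in the first limit.

\section{Main Result}\label{sec:main}

The criterion is stated in terms of a limit contract and the share of incentives that comes from an extreme penalty.

\begin{definition}[Limit contract]\label{def:limit}
The \textbf{limit contract} $v_\infty$ and \textbf{penalty share} $\omega$ are as follows.
\begin{itemize}
\item \emph{Type I.} Here $\omega=0$. The contract $v_\infty$ equals $\uu$ below a cutoff $q^*<0$, equals $\bar u$ above it, and lies in $[\uu,\bar u]$ at it. It is pinned down almost surely by $\E[v_\infty(S)S]=\kappa$.
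\item \emph{Type II.} If $\rho=0$ or $\us=-\infty$, then $v_\infty=0$ and $\omega=1$. Otherwise let $J(\theta):=\rho\,\E[S\log(1+\theta S)]$, and let $\theta^*$ be the largest $\theta\in[0,1/|\us|]$ with $J(\theta)\leq\kappa$. Then $v_\infty(t)=\rho\log(1+\theta^*t)$ and $\omega=1-J(\theta^*)/\kappa$.
\item \emph{Type III.} Here $v_\infty(t)=\kappa t/\E[S^2]$ and $\omega=0$.
\end{itemize}
The \textbf{limit gains} are
\[
\Gamma^\pm(a):=Q_a[v_\infty]+\omega\,\tau^\pm(a)-c_2(a),
\]
with the middle term omitted when $\omega=0$.
\end{definition}

\begin{theorem}[Validity at high reservation utility]\label{thm:limit}
Suppose Condition~\ref{cond:moments} holds and utility is regular.
\begin{enumerate}
\item If $\Gamma^+(a)<0$ for every $a\in\mathcal A$, the first-order approach is valid at high reservation utility.
\item If $\Gamma^-(a)>0$ for some $a\in\mathcal A$, the first-order approach fails at high reservation utility.
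\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:equal}
We have $\Gamma^+=\Gamma^-$ whenever $\omega=0$, and so for every distribution when utility is of type I or III. Equality also holds under Condition~\ref{cond:convex}, when $S$ has an atom at $\us$, and for Student-$t$ output. In all these cases the theorem leaves undecided only the tie $\max_a\Gamma^+(a)=0$.
\end{remark}

\begin{corollary}[Common specifications]\label{cor:common}
Under Condition~\ref{cond:moments}, each of the following implies $\Gamma^+<0$ on $\mathcal A$, and hence validity at high reservation utility.
\begin{enumerate}
\item The hypotheses of either branch of AW's Theorem 1 hold.
\item Utility is regular and unbounded, Condition~\ref{cond:convex} holds, $a\mapsto\E_aS$ is concave, and $\underline c''>0$.
\end{enumerate}
\end{corollary}

Part (ii) covers every CRRA coefficient $\gamma\leq1$ with Gaussian, Poisson, gamma, geometric, or binomial output. In particular, it settles the case of log utility with a score bounded below for these distributions, which AW raise as a question.

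The second theorem concerns all reservation utilities.

\begin{theorem}[A single threshold]\label{thm:threshold}
Let $B:=(3A-P)/u'$.
\begin{enumerate}
\item Suppose $B$ is nondecreasing and Condition~\ref{cond:convex} holds. Then the gain from each deviation under the relaxed solution is nonincreasing in $\bar U$. Hence validity at $\bar U$ implies validity on $[\bar U,U_R)$.
\item Suppose $B$ is not nondecreasing. Then there are an exponential family, a cost function, and an intended action for which the first-order approach is valid at one reservation utility and fails at a higher one.
\item Suppose $B$ is strictly increasing, utility is regular, and output follows an exponential family in which $S$ has at least three support points. Then the first-order approach is valid at some $\bar U<U_R$ if and only if $\Gamma^+(a)<0$ for every $a\in\mathcal A$.
\end{enumerate}
\end{theorem}

For CRRA utility, $B(W)=(2\gamma-1)W^{\gamma-1}$. So (i) applies when $\gamma\leq1/2$ or $\gamma\geq1$, and (ii) applies in between. Part (iii), which has no exception for ties, applies when $\gamma<1/2$ or $\gamma>1$. Parts (i) and (iii) also apply to CARA utility.

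\section{Proof of the Main Result}\label{sec:proof}

We recall the relaxed solution, take its limit, and then compare solutions at different reservation utilities.

\subsection{Solution to the Relaxed Problem}

The following is Proposition 1 of AW together with the lemmas in its proof. It goes back to \citet{holmstrom1979} and \citet{jks2008}.

\begin{proposition}[Relaxed solution]\label{prop:relaxed}
For each $\lambda\geq0$ there is a unique $\mu(\lambda)>0$ such that $v_\lambda(t):=\ell(\lambda+\mu(\lambda)t)$ satisfies \eqref{LIC}. This contract solves the relaxed problem at $\bar U=U(v_\lambda,a_0)$. Conversely, for each $\bar U<U_R$ the relaxed solution is almost everywhere unique and equals some $v_\lambda$. It delivers utility $\max\{\bar U,U_L\}$ for a constant $U_L<U_R$, and $\lambda\to\infty$ as $\bar U\uparrow U_R$.
\end{proposition}

So the first-order approach is valid exactly when the corresponding $v_\lambda$ satisfies \eqref{GIC}.

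\subsection{The Limit at High Reservation Utility}

Let $\Gamma_\lambda(a):=Q_a[v_\lambda]-c_2(a)$. By \eqref{eq:gain} and continuity in $a$, the contract $v_\lambda$ satisfies \eqref{GIC} if and only if $\Gamma_\lambda\leq0$ on $\mathcal A$.

\begin{proposition}[Convergence of gains]\label{prop:limit}
Under the assumptions of Theorem~\ref{thm:limit}, if $\lambda_n\to\infty$ and $a_n\to a$, then
\[
\limsup_n\Gamma_{\lambda_n}(a_n)\leq\Gamma^+(a)\qquad\text{and}\qquad\liminf_n\Gamma_{\lambda_n}(a)\geq\Gamma^-(a).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
If the conclusion of (i) is false, there are $\lambda_n\to\infty$ and $a_n$ with $\Gamma_{\lambda_n}(a_n)>0$. A subsequence of $a_n$ converges to some $a$, and then $\Gamma^+(a)\geq0$. For (ii), the second inequality gives $\Gamma_\lambda(a)>0$ for all large $\lambda$.
\end{proof}

The idea behind Proposition~\ref{prop:limit} is to write a contract as a sum of steps. Let $v$ be nondecreasing and locally absolutely continuous. Fubini's theorem and $\E S=\int g_a\,d\nu=0$ give
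\begin{equation}\label{eq:layers}
\E[v(S)S]=\int_{\us}^{\bar s}K(t)v'(t)\,dt,\qquad Q_a[v]=\int_{\us}^{\bar s}H_a(t)v'(t)\,dt,
\end{equation}
the second identity provided that $|v(s)|D$ is integrable. Hence $Kv_\lambda'/\kappa$ is a probability density, and $Q_a[v_\lambda]$ is the mean of $\tau_a$ under it. For utility of type II, a share $\omega$ of this mass escapes to $\us$, and the rest converges to $Kv_\infty'/\kappa$. Appendix~\ref{app:limit} gives the proof for all three types.

\subsection{Comparing Reservation Utilities}

The first lemma is a version of the cut criterion of \citet{kn1963}. We prove it in Appendix~\ref{app:cut}. Functions of the score are defined on the convex hull of its support.

\begin{lemma}[Double crossing]\label{lem:cut}
Suppose $\E[d(S)]=\E[d(S)S]=0$ and $\{t:d(t)>0\}$ is an interval. Then $\E[d(S)h(S)]\leq0$ for every convex $h$ such that $d(S)h(S)$ is integrable. The inequality is strict if $h$ is strictly convex and $d(S)$ is not almost surely zero.
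\end{lemma}

The next lemma compares the relaxed solution with a proxy contract, in the manner of \citet{jkl2024}. The proxy need not be feasible.

\begin{lemma}[Comparison]\label{lem:compare}
Suppose Condition~\ref{cond:convex} holds. Let $\psi\geq\uu$ be integrable under every action, with $\E\psi(S)=\E v_\lambda(S)$ and $\E[\psi(S)S]=\kappa$. If $t\mapsto k'(\psi(t))$ is convex, then $\E_av_\lambda(S)\leq\E_a\psi(S)$ for every $a$.
\end{lemma}

\begin{proof}
We have $v_\lambda(t)>\psi(t)$ if and only if $\lambda+\mu(\lambda)t>k'(\psi(t))$. An affine function exceeds a convex function on an interval. Apply Lemma~\ref{lem:cut} to $d=v_\lambda-\psi$ and $h=r_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Differentiating $k'(u(W))=1/u'(W)$ gives
\begin{equation}\label{eq:k}
k''(u(W))=\frac{A(W)}{u'(W)^2},\qquad (\log k'')'(u(W))=B(W).
\end{equation}
For $\delta\geq0$ define $G_\delta(z):=k'(\ell(z)+\delta)$. This function is constant for $z\leq m_0$. Where it is finite and $z>m_0$, its derivative is
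\begin{equation}\label{eq:G}
G_\delta'(z)=\frac{k''(\ell(z)+\delta)}{k''(\ell(z))}>0.
\end{equation}
Since $\log k''$ is convex, this ratio is nondecreasing. So $G_\delta$ is convex, with values in $(0,\infty]$.

Let $v_{\lambda_1}$ and $v_{\lambda_2}$ be the solutions at $\bar U_1<\bar U_2$, and let $\delta:=\E v_{\lambda_2}-\E v_{\lambda_1}\geq0$. The proxy $\psi:=v_{\lambda_1}+\delta$ has $k'(\psi(t))=G_\delta(\lambda_1+\mu(\lambda_1)t)$, which is convex. Lemma~\ref{lem:compare} yields
\[
\E_av_{\lambda_2}-\E v_{\lambda_2}\leq\E_av_{\lambda_1}-\E v_{\lambda_1}\quad\text{for every }a.\qedhere
\]
\end{proof}

Appendix~\ref{app:threshold} proves parts (ii) and (iii).

\section{Applications}\label{sec:applications}
\subsection{Explicit Thresholds}

The utility condition of \citet{jewitt1988} is $P\leq3A$. It holds for CARA utility and for CRRA utility with $\gamma\geq1/2$. By \eqref{eq:k} it says that $k'$ is convex, so any convex $\psi\geq\uu$ has the shape that Lemma~\ref{lem:compare} requires.

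\begin{theorem}[Explicit thresholds]\label{thm:explicit}
Suppose $P\leq3A$. In each case below, the first-order approach is valid at every interior intended action satisfying \eqref{eq:implement} and at every $\bar U<U_R$ with $\bar U\geq U^*$. The bound $U^*$ does not depend on the intended action.
\begin{enumerate}
\item Output is Poisson, gamma, geometric, or binomial with at least two trials. Its mean is $a$, and $c(a)=\chi a^2/2$. Then one can take $U^*=u(w_0)$.
\item Output is $\mathcal N(a,\sigma^2)$ and $c(a)=\chi a^2/2$. Then one can take
\[
U^*=u(w_0)+\Bigl(1-\frac\pi4\Bigr)\chi\sigma^2 .
\]
The constant $1-\pi/4$ cannot be lowered.
\item Output follows an exponential family with $\E_aT$ concave in $a$, and $\underline c''>0$. Then one can take some finite $U^*$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (i)]
Each distribution has a nonnegative convex function $\xi$ with $\E_a\xi(Y)=c(a)$ for all $a$. It is a multiple of $[y(y-1)]_+$ for Poisson and binomial output, of $y^2$ for gamma output, and of $y(y+1)$ for geometric output on $\{1,2,\dots\}$. The score is affine in $y$. Take $\psi:=U(v_\lambda,a_0)+\xi$, which is at least $\uu$ because $U(v_\lambda,a_0)\geq\bar U\geq\uu$. This proxy has the same mean as $v_\lambda$ and satisfies \eqref{LIC}. Lemma~\ref{lem:compare} gives $\E_av_\lambda\leq U(v_\lambda,a_0)+c(a)$, which is \eqref{GIC}.
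\end{proof}

Appendix~\ref{app:explicit} proves parts (ii) and (iii). The bounds leave little room. The agent can always secure $u(w_0)-c(\min\mathcal A)$, so the first-order approach fails whenever the relaxed solution delivers less than that.

AW's Gaussian-log calibration has $\sigma=w_0=50$ and $c(a)=a^2/30000$, with money in thousands of dollars. Then $\chi\sigma^2=1/6$, and the bound in (ii) corresponds to a reservation wage of $50(e^{(1-\pi/4)/6}-1)$, just under \$1,821. This proves the pattern that AW found numerically.

\subsection{Bounded Utility}

Take Gaussian output with $\sigma=1$, $c(a)=a^2/2$, and $\min\mathcal A=0$. Let utility be CARA, or CRRA with $\gamma>1$. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and let $t>0$ solve $\Delta u\,\varphi(t)=a_0$. The limit contract gives $\bar u$ when $y>a_0-t$ and $\uu$ otherwise. By Theorem~\ref{thm:threshold}(iii), the first-order approach is valid at some reservation utility if and only if $a_0$ is the unique maximizer on $\mathcal A$ of
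\[
\Delta u\,\Phi(t+a-a_0)-a^2/2 .
\]
The second derivative at $a_0$ is automatically negative.

Comparison with $a=0$ shows that $\Delta u\,\Phi(t)>a_0^2/2$ is necessary. Since $U_R=\uu+\Delta u\,\Phi(t)-a_0^2/2$, Theorem~\ref{thm:explicit} shows that $\Delta u\,\Phi(t)>a_0^2/2+1-\pi/4$ is sufficient. The required utility range $\Delta u$ is therefore asymptotic to $a_0^2/2$ as $a_0$ grows. AW's capacity condition asks for $\Delta u>a_0/\varphi(a_0+1)$. At $a_0=2$ that means $\Delta u>451$. Our sufficient condition holds there as soon as $\Delta u>2\sqrt{2\pi}\approx5.01$, which is just assumption \eqref{eq:implement}.

\subsection{The Principal's Problem}

AW leave for future work the case in which the principal also chooses the action. Theorem~\ref{thm:explicit} applies to it because $U^*$ is the same for all actions. Suppose utility is unbounded, so that $U_R=\infty$, and let $\bar U\geq U^*$. For any revenue function, consider the principal's relaxed problem, with one-sided local constraints at the endpoints of $\mathcal A$. Any solution with an interior action and $c'(a_0)>0$ satisfies \eqref{GIC}, and so solves her original problem.

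\section{Discussion}\label{sec:discussion}
\subsection{Importance of Assumptions and Counterexamples}

One would like a single threshold for every risk-averse agent, and a criterion that also decides every tie. The two-project example, whose scores are $4(y-1)$, rules out both.

\medskip\noindent\textit{\textbf{Regularity.}} Let $m_0=1$ and $\ell(z)=z+\frac12\sin z$ for $z\geq1$. This defines a smooth, strictly concave, unbounded utility function with $u'\to0$. Let $p(a)=a$ on $[1/4,3/4]$ and $c(a)=2\pi a+(a-\frac12)^2$. For $\lambda>1+\pi$, the contract $x_y=\ell(\lambda+\pi(y-1))$ satisfies \eqref{LIC}, delivers utility $\lambda-\pi$, and has curvature $-2\sin\lambda$. By \eqref{eq:two}, the first-order approach is valid if and only if $\sin\lambda\geq-1/2$. It therefore switches on and off infinitely often. So unbounded utility needs some regularity assumption.

\medskip\noindent\textit{\textbf{Ties.}} Let $p$ be strictly convex and $c=\kappa p$. Every CRRA utility with $\gamma<1$ has the same limit contract, and $\Gamma^\pm\equiv0$. By \eqref{eq:two}, the first-order approach is valid if and only if $x_0-2x_1+x_2\leq0$. At high reservation utility, where limited liability is slack, this holds for $\gamma\geq1/2$ and fails for $\gamma<1/2$. The limit alone cannot decide ties.

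\medskip\noindent\textit{\textbf{Remaining gaps.}} Condition~\ref{cond:moments} is additional to AW's assumptions, although it holds for every named distribution in their paper. Theorem~\ref{thm:limit} omits utility functions between types II and III, such as one that grows like $\log W\log\log W$. For type II, its two parts may not meet if $\tau^+\neq\tau^-$. We have no explicit thresholds for $\gamma<1/2$. For $\gamma\in(1/2,1)$, we do not know whether a single threshold exists in particular families such as the Gaussian.

\subsection{Literature Review}

\medskip\noindent\textit{\textbf{First-Order Approach Literature.}} The closest paper is AW. We take from them the model, the relaxed solution, and the observation that the kink in the contract moves toward the worst scores. They prove that the agent's objective becomes concave. We evaluate deviation gains directly, which also yields necessary conditions. Their supplement treats CRRA utility with $\gamma<1$ through an affine limit, so sufficiency in that case is not new for the distributions they list.

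\citet{gutierrez2024} observed that the Holmstr\"om--Jewitt solution can break down below a threshold reservation utility. \citet{opp2025} proves validity for exponentially distributed output for some parameter values.

\medskip\noindent\textit{\textbf{Comparison Arguments.}} \citet{kirkegaard2017} casts global incentive compatibility as a comparison of distributions. The idea of testing a proxy that has the same expected utility and marginal incentive as the relaxed contract, and crosses it twice, is due to \citet{jkl2024}. They combine it with convex likelihood ratios and a concave link to obtain sufficient conditions that allow limited liability. Theorem~\ref{thm:explicit}(iii), and Corollary~\ref{cor:common}(ii) when $P\leq3A$, are close in spirit to their results. To our knowledge, the use of one relaxed solution as a proxy for another, the characterization in Theorem~\ref{thm:threshold}, and the thresholds in Theorem~\ref{thm:explicit}(i)--(ii) are new.

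\medskip\noindent\textit{\textbf{High Reservation Utility.}} \citet{cs2020} study the limit of high reservation utility for a class of utility functions that excludes log utility, assuming the first-order approach. In a related model, \citet{cs2025} show that strict incentive compatibility of the square-root limit contract gives validity at high stakes. This anticipates the type III case of Theorem~\ref{thm:limit}(i). The extreme penalty in type II is the scheme of \citet{mirrlees1999}, which here arises as a limit of optimal contracts.

\section{Conclusion}

For bounded and CRRA utility, validity of the first-order approach at high reservation utility comes down to testing one explicit limit contract. In exponential families, one monotonicity property of utility determines whether validity always persists as reservation utility rises. For the standard distributions with quadratic cost and Jewitt's condition, a reservation wage of zero, or a small explicit amount in the Gaussian case, is already enough.

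\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:limit}}\label{app:limit}

Write $\theta:=\mu(\lambda)/\lambda$, so that $v_\lambda(t)=\ell(\lambda(1+\theta t))$. For $z>m_0$ let $e(z):=z\ell'(z)$. By \eqref{eq:k}, at $z=1/u'(W)$,
\begin{equation}\label{eq:e}
e(z)=\frac{u'(W)}{A(W)},\qquad \frac{z\ell''(z)}{\ell'(z)}=\frac{P(W)}{A(W)}-3.
\end{equation}
For regular utility, $\ell$ therefore grows at most polynomially, and \eqref{eq:layers} applies to $v_\lambda$. Let $\bar H(t):=\sup_a|H_a(t)|$. Condition~\ref{cond:moments} and Markov's inequality show that $K$ and $\bar H$ are bounded and decay faster than any power of $|t|$. By dominated convergence, $H_a(t)$ is continuous in $a$, and so is $Q_a[v]$ whenever $|v(s)|D$ is integrable.

For types I and III we prove that $Q_a[v_\lambda]\to Q_a[v_\infty]$ uniformly in $a$, which is enough.

\medskip\noindent\textbf{Step 1: Type I.} Pass to a subsequence along which $\theta\to\theta_0\in[0,\infty]$, and set $q^*:=-1/\theta_0$. If $t>q^*$ or $t\geq0$, then $\lambda(1+\theta t)\to\infty$ and $v_\lambda(t)\to\bar u$. If $t<q^*$, then $v_\lambda(t)=\uu$ eventually. If $q^*$ is finite, pass to a further subsequence along which $v_\lambda(q^*)$ converges.

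By dominated convergence, the pointwise limit $v$ has $\E[v(S)S]=\kappa$. By \eqref{eq:implement}, this excludes $q^*=-\infty$ and $q^*=0$. So $v$ is a step contract as in Definition~\ref{def:limit}. Any two such contracts are ordered pointwise and agree for $t\geq0$. As both satisfy \eqref{LIC}, they agree almost surely. Thus every subsequence has a further subsequence along which $v_\lambda(s)\to v_\infty(s)$ almost everywhere, and
\[
\sup_a\bigl|Q_a[v_\lambda]-Q_a[v_\infty]\bigr|\leq\int|v_\lambda(s)-v_\infty(s)|\,D\,d\nu\to0 .
\]

\noindent\textbf{Step 2: The kink for unbounded utility.} This step is AW's kink-placement argument. Fix $q\in(\us,0)$. If $\theta\geq1/|q|$, then $v_\lambda=\uu$ on $t\leq q$. Because $(v_\lambda(t)-\ell(\lambda))t\geq0$ for all $t$,
\[
\kappa=\E\bigl[(v_\lambda(S)-\ell(\lambda))S\bigr]\geq(\ell(\lambda)-\uu)K(q).
\]
This is impossible for large $\lambda$. Hence $\limsup\theta\leq1/|\us|$, where $1/\infty=0$.

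\medskip\noindent\textbf{Step 3: Slopes for type II.} Here $e$ is bounded and tends to $\rho$. Where limited liability is slack,
\[
v_\lambda'(t)=e\bigl(\lambda(1+\theta t)\bigr)\frac{\theta}{1+\theta t}.
\]
Take a subsequence with $\theta\to\theta_0\leq1/|\us|$. For each $q>\us$, the quantity $1+\theta t$ is eventually bounded away from zero on $t\geq q$. So on that range $v_\lambda'$ is uniformly bounded and converges pointwise to $\rho\theta_0/(1+\theta_0t)$.

If $\rho=0$ or $\us=-\infty$, this limit is $0=v_\infty'$. Otherwise $J$ is strictly increasing, and Fatou's lemma with \eqref{eq:layers} gives $J(\theta_0)\leq\kappa$. If in addition $\theta_0<1/|\us|$, the uniform bound extends to $q=\us$, and dominated convergence gives $J(\theta_0)=\kappa$. Either way $\theta_0=\theta^*$. Thus $v_\lambda'\to v_\infty'$ along the full sequence, boundedly on each $[q,\infty)$ with $q>\us$.

\medskip\noindent\textbf{Step 4: Gains for type II.} For $q\in(\us,0)$, equation~\eqref{eq:layers} gives
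\begin{equation}\label{eq:split}
Q_a[v_\lambda]=\int_q^{\bar s}H_av_\lambda'\,dt+\int_{\us}^q\tau_a\,\frac{Kv_\lambda'}{\kappa}\,dt .
\end{equation}
By Step 3, the first term converges to $\int_q^{\bar s}H_av_\infty'\,dt$ uniformly in $a$. By \eqref{LIC}, the total weight on $\tau_a$ in the second term converges to
\[
\omega_q:=1-\frac1\kappa\int_q^{\bar s}Kv_\infty'\,dt .
\]
As $q\downarrow\us$, we have $\omega_q\to\omega$ and $\int_q^{\bar s}H_av_\infty'\,dt\to Q_a[v_\infty]$. The last limit is trivial if $v_\infty=0$. Otherwise $\us$ is finite, $D\leq Cf(\cdot\mid a_0)$ near $\us$, and $\E|v_\infty(S)S|=J(\theta^*)<\infty$. Then $|v_\infty(s)|D$ is integrable, and \eqref{eq:layers} applies.

If $\us$ is finite, Condition~\ref{cond:moments} makes $\tau^\pm$ finite. If $\us=-\infty$, then $\omega=1$. So the upper bound is trivial when $\tau^+(a)=\infty$. Otherwise take a real $M>\tau^+(a)$. For $q$ close to $\us$ and $n$ large, $\tau_{a_n}\leq M$ on $(\us,q]$. By \eqref{eq:split},
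\[
\limsup_nQ_{a_n}[v_{\lambda_n}]\leq\int_q^{\bar s}H_av_\infty'\,dt+\omega_qM .
\]
Let $q\downarrow\us$ and then $M\downarrow\tau^+(a)$. This proves the upper bound. The lower bound follows in the same way from $M<\tau^-(a)$, with $a$ held fixed.

\medskip\noindent\textbf{Step 5: Type III.} Let $N$ bound $|P/A-3|$, and set $\beta:=v_\lambda'(0)=\theta e(\lambda)$. By \eqref{eq:e}, where limited liability is slack,
\begin{equation}\label{eq:slope}
\bigl|\log\bigl(v_\lambda'(t)/\beta\bigr)\bigr|\leq N\,|\log(1+\theta t)|.
\end{equation}
By Step 2, $\theta$ is eventually below a constant $\bar\theta$. So $\kappa\geq\beta\int_0^{\bar s}K(t)(1+\bar\theta t)^{-N}dt$, and $\beta$ is bounded. Since $e(\lambda)\to\infty$, it follows that $\theta\to0$.

For $\lambda>2m_0$, limited liability is slack on $t\geq-1/(2\theta)$. On that range, \eqref{eq:slope} shows that $v_\lambda'/\beta$ tends to $1$ pointwise and is at most $2^N+(1+\bar\theta|t|)^N$. On the remaining range, for every $j$,
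\[
\int_{\{\us<t<-1/(2\theta)\}}(K+\bar H)\,v_\lambda'\,dt\leq C_j\theta^j\bigl(\ell(\lambda)-\uu\bigr)\leq C_j'\,e(\lambda)^{-j}\bigl(e(\lambda)^n+|\uu|\bigr),
\]
by the growth condition in type III. This tends to zero when $j>n$. Dominated convergence in \eqref{eq:layers} now gives $\kappa=\beta\,\E[S^2]+o(1)$, and $Q_a[v_\lambda]=\beta\,Q_a[S]+o(1)$ uniformly in $a$. Hence $Q_a[v_\lambda]\to Q_a[v_\infty]$ uniformly. \qed

\subsection{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

Assume $d(S)$ is not almost surely zero. Then it takes each sign with positive probability. Let $t_1\leq t_2$ be the endpoints of the interval $\{d>0\}$.

Suppose that, almost surely, negative values occur only to the left of this interval. Then $t_1$ is finite, and $d(S)(S-t_1)$ is nonnegative with mean zero. So $d(S)=0$ almost surely off $\{S=t_1\}$. Since $\E d(S)=0$, it vanishes almost surely, a contradiction. By symmetry, negative values occur on both sides. Hence $t_1$ and $t_2$ are finite, and they are interior to the domain if they coincide.

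Let $l$ be the affine function that agrees with $h$ at $t_1$ and $t_2$, or a supporting line at $t_1$ if $t_1=t_2$. Then $d\,(h-l)\leq0$ everywhere, so $\E[dh]=\E[d\,(h-l)]\leq0$. If $h$ is strictly convex, equality forces $d(S)=0$ almost surely off $\{t_1,t_2\}$. The two moment conditions then force $d(S)=0$ almost surely. \qed

\subsection{Distributions, Remark~\ref{rem:equal}, and Corollary~\ref{cor:common}}\label{app:remarks}

\textbf{The two conditions.} In an exponential family, $S$ is an increasing affine function of $T$. So $r_a$ is the exponential of an affine function, and it is strictly convex for $a\neq a_0$. Also,
\[
D\leq C(1+T^2)\bigl[f(\cdot\mid\min\mathcal A)+f(\cdot\mid\max\mathcal A)\bigr],
\]
which has all moments. If $\us$ is finite, then $T$ is bounded on $\{s\leq0\}$, and so is $D/f(\cdot\mid a_0)$. For Student-$t$ output, both $s$ and $D/f(\cdot\mid a_0)$ are bounded.

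\medskip\noindent\textbf{Remark~\ref{rem:equal}.} Under Conditions~\ref{cond:moments} and \ref{cond:convex}, let $d$ be as in Lemma~\ref{lem:cut}, with $|d(s)|D$ integrable. For $a\neq a_0$ we have $Q_a[d]=2\E[d\,r_a]/(a-a_0)^2$. By the lemma and continuity at $a_0$,
\begin{equation}\label{eq:Qd}
Q_a[d]\leq0\quad\text{for every }a\in\mathcal A.
\end{equation}
For $q_1<q_2$, the function $\ind\{t>q_1\}/K(q_1)-\ind\{t>q_2\}/K(q_2)$ is quasiconcave and uncorrelated with $S$. Subtracting its mean and applying \eqref{eq:Qd} gives $\tau_a(q_1)\leq\tau_a(q_2)$. As $\tau_a(q)$ is continuous in $a$, it follows that
\begin{equation}\label{eq:tau}
\tau^+(a)=\tau^-(a)=\inf_q\tau_a(q).
\end{equation}

For the other two cases, write
\[
\tau_a(q)=\kappa\int_{\{s\leq q\}}g_a\,d\nu\Big/\int_{\{s\leq q\}}s\,f(\cdot\mid a_0)\,d\nu .
\]
As $q\downarrow\us$, the set $\{s\leq q\}$ shrinks to the atom in the first case. In the Student-$t$ case it is an interval shrinking to the point $y^*$ where the score is lowest, and the ratio tends to $\kappa g_a(y^*)/(\us f(y^*\mid a_0))$. In both cases the convergence is uniform in $a$, so $\tau^+=\tau^-$.

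\medskip\noindent\textbf{Corollary~\ref{cor:common}(i).} AW call $q\leq0$ safe if $f_{aa}(y\mid a)\geq0$ for all $a$ and almost all $y$ with $s(y)\leq q$. In both of their branches, $\underline c''>0$ and there is a safe $q>\us$. On $\{s\leq q\}$ we then have $g_a\geq0$, and so $\tau^+\leq0$. Since $c_2\geq\underline c''$, it remains to show that $Q_a[v_\infty]<\underline c''$.

Their first branch includes $u'/A\to0$ and provides a safe $q$ with $\Delta u\,K(q)>\kappa$. If utility is unbounded, it is of type II with $v_\infty=0$. If it is bounded, then $q^*\leq q$, because otherwise $\kappa=\E[(v_\infty(S)-\bar u)S]\geq\Delta u\,K(q)$. Hence $Q_a[v_\infty]=-\int_{\{s\leq q\}}(\bar u-v_\infty(s))g_a\,d\nu\leq0$.

Their second branch has log utility. If $\us=-\infty$, then $v_\infty=0$. Otherwise their curvature--width condition provides a safe $q>\us$ with
\[
\frac1{q-\us}\,\sup_a\int_{\{s>q\}}[s f_{aa}(\cdot\mid a)]_+\,d\nu<\underline c''.
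\]
On $\{s\leq q\}$ we have $v_\infty(s)g_a\leq0$. On $[q,\infty)$ we have $0\leq v_\infty'\leq1/(q-\us)$, and $v_\infty(0)=0$. So $v_\infty(s)g_a\leq[sg_a]_+/(q-\us)$ on $\{s>q\}$. Since $g_a$ is an average of $f_{aa}$, integrating gives $Q_a[v_\infty]<\underline c''$.

\medskip\noindent\textbf{Corollary~\ref{cor:common}(ii).} Concavity of $\E_aS$ gives $Q_a[S]\leq0$. By \eqref{eq:layers} and \eqref{eq:tau},
\[
\tau^+(a)\,\E[S^2]\leq\int_{\us}^{\bar s}\tau_aK\,dt=\kappa\,Q_a[S]\leq0 .
\]
The limit contract is concave. Let $l$ be the affine function with the same mean and the same covariance with $S$. Its slope is nonnegative. Applying \eqref{eq:Qd} to $d=v_\infty-l$ gives $Q_a[v_\infty]\leq Q_a[l]\leq0$. Hence $\Gamma^+\leq-\underline c''<0$. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}(ii) and (iii)}\label{app:threshold}

\emph{Part (ii).} By \eqref{eq:k}, there are $x>\uu$ and $\delta>0$ with $(\log k'')'(x+\delta)<(\log k'')'(x)$. By \eqref{eq:G}, $G_\delta''<0$ at $z:=k'(x)$. Choose $\zeta>0$ so small that $z-\zeta>m_0$, $G_\delta(z+\zeta)<\infty$, and
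\[
\tilde z:=\tfrac12\bigl[G_\delta(z-\zeta)+G_\delta(z+\zeta)\bigr]<G_\delta(z).
\]
Note that $\tilde z>z$. Let $\tilde\zeta:=\frac12[G_\delta(z+\zeta)-G_\delta(z-\zeta)]>0$. In the two-project example, consider the canonical contracts
\[
x_y:=\ell\bigl(z+\zeta(y-1)\bigr),\qquad \tilde x_y:=\ell\bigl(\tilde z+\tilde\zeta(y-1)\bigr).
\]
Then $\tilde x_0=x_0+\delta$, $\tilde x_2=x_2+\delta$, and $\tilde x_1=x_1+\delta-\varepsilon$ for some $\varepsilon\in(0,\delta)$.

Let $p(a)=\frac12+(a-a_0)+N(a-a_0)^2$, and let $c(a)$ be the expression \eqref{eq:two} evaluated at the first contract. Then $c'(a_0)=x_2-x_0\in(0,\Delta u)$, which is \eqref{eq:implement}. For large $N$, $c''(a_0)>0$. Let $\mathcal A$ be a small interval around $a_0$ on which $0<p<1$, $p'>0$, and $c''>0$.

Both contracts satisfy \eqref{LIC}, so by Proposition~\ref{prop:relaxed} each solves the relaxed problem at the utility it delivers. The first gives utility $0$ at every action, so the first-order approach is valid at $\bar U=0$. The second gives $\delta-2\varepsilon p(a)(1-p(a))$, which is strictly minimized at $a_0$. So the approach fails at $\bar U=\delta-\varepsilon/2>0$.

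\medskip\emph{Part (iii).} Sufficiency is Theorem~\ref{thm:limit}(i). For necessity, suppose $v_{\lambda_1}$ satisfies \eqref{GIC}. Take a relaxed solution $v_{\lambda_2}$ whose expected utility is higher by some $\delta>0$, and let $d:=v_{\lambda_2}-v_{\lambda_1}-\delta$. As in part (i), $d$ satisfies the hypotheses of Lemma~\ref{lem:cut}.

If $d(S)=0$ almost surely, then $G_\delta(\lambda_1+\mu(\lambda_1)t)=\lambda_2+\mu(\lambda_2)t$ at three points $t$. By convexity, $G_\delta$ is then affine with positive slope on an interval. This is impossible, because $G_\delta$ is constant up to $m_0$ and strictly convex beyond $m_0$ wherever it is finite.

So the strict inequality in Lemma~\ref{lem:cut} applies. For $a\neq a_0$, take $h=r_a$. For $a=a_0$, take $h(t)=t^2$, noting that $f_{aa}/f$ at $a_0$ equals $S^2$ plus an affine function of $S$. In both cases $Q_a[d]<0$. Thus $\Gamma_{\lambda_2}(a)<\Gamma_{\lambda_1}(a)\leq0$ for every $a$. By part (i), gains at still higher reservation utilities are at most $\Gamma_{\lambda_2}(a)$. Proposition~\ref{prop:limit} and Remark~\ref{rem:equal} give $\Gamma^+(a)=\Gamma^-(a)\leq\Gamma_{\lambda_2}(a)<0$. \qed

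\subsection{Proof of Theorem~\ref{thm:explicit}(ii) and (iii)}\label{app:explicit}

\emph{Part (ii).} Rescale output, actions, and utility so that $\sigma=\chi=1$. Let $\Psi(t):=t\Phi(t)+\varphi(t)$. Then $\Psi'=\Phi$ and $\Psi(t)-\Psi(-t)=t$. A standard normal variable conditioned to lie below $t$ has variance $1-\Psi(t)\varphi(t)/\Phi(t)^2$, so
\begin{equation}\label{eq:mills}
\Psi\varphi<\Phi^2 .
\end{equation}

\noindent\textbf{Step 1: An option as proxy.} The ratio $\Psi/\Phi$ is continuous with range $(0,\infty)$. Choose $t_0$ so that $a_0\Psi(t_0)/\Phi(t_0)=\E v_\lambda-\uu$. Set $\beta:=a_0/\Phi(t_0)$, $b:=a_0-t_0$, and $\psi:=\uu+\beta(y-b)_+$. Then $\E_a\psi=\uu+\beta\Psi(a-b)$, so $\psi$ has the same mean as $v_\lambda$ and satisfies \eqref{LIC}. By Lemma~\ref{lem:compare}, it is enough to show that $a_0$ maximizes
\[
\Pi(a):=\beta\Psi(a-b)-a^2/2
\]
over $\mathbb R$. We know that $\Pi'(a_0)=0$ and
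\begin{equation}\label{eq:R}
\Pi(a_0)=R(\beta,t_0)\geq1-\frac\pi4,\qquad\text{where }R(\beta,t):=\beta\Psi(t)-\tfrac12\beta^2\Phi(t)^2 .
\end{equation}

\noindent\textbf{Step 2: Symmetry.} As a function of $t=a-b$, the objective $\Pi$ differs by an affine function from the even function
\[
F(t):=\beta\bigl(\Psi(t)-t/2\bigr)-t^2/2 .
\]
We must show that $F$ lies below its tangent at $t_0$. Since $F''=\beta\varphi-1$, this is clear if $\beta\leq\sqrt{2\pi}$.

Otherwise let $t_1>0$ solve $\beta\varphi(t_1)=1$. The derivative $F'(t)=\beta(\Phi(t)-\frac12)-t$ has a unique positive zero $t_2$, and $t_2>t_1$. The function $F$ attains its maximum at $\pm t_2$ and is concave on $[t_2,\infty)$. Suppose $t_0\geq t_2$. Then the tangent at $t_0$ lies above $F$ on $[t_2,\infty)$. Its slope is nonpositive, so it is at least $F(t_2)=\max F$ to the left of $t_2$. The case $t_0\leq-t_2$ is symmetric.

\medskip\noindent\textbf{Step 3: The case $|t_0|<t_2$ cannot occur.} We have $\partial_tR=\beta\Phi(t)(1-\beta\varphi(t))$. So $R(\beta,\cdot)$ rises up to $-t_1$, falls until $t_1$, and rises again. Moreover,
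\[
R(\beta,t_2)-R(\beta,-t_2)=-\beta F'(t_2)=0 .
\]
Therefore $R(\beta,t_0)\leq R(\beta,-t_1)$. Regard $t_1$ as a function of $\beta$. Since $\partial_tR=0$ at $-t_1$, inequality \eqref{eq:mills} gives
\[
\frac{d}{d\beta}R\bigl(\beta,-t_1(\beta)\bigr)=\Psi(-t_1)-\frac{\Phi(-t_1)^2}{\varphi(-t_1)}<0 .
\]
Hence $R(\beta,-t_1)<R(\sqrt{2\pi},0)=1-\pi/4$, which contradicts \eqref{eq:R}.

\medskip\noindent\textbf{Step 4: The constant is best possible.} Take $u(W)=2\sqrt W$ with $w_0>0$, so that $P=3A$ and $\ell(z)=2\max\{z,m_0\}$. Take $a_0=\sqrt{\pi/2}$ and a negative $t_0$ close to zero, and define $\beta$, $b$, and $\psi$ as in Step 1. Then $\psi$ is itself canonical, with $\mu=\beta/2$ and $\lambda=m_0+\beta t_0/2>0$. So it solves the relaxed problem at the utility it delivers, and that utility tends to $\uu+1-\pi/4$ as $t_0\uparrow0$. But $\varphi/\Phi$ is strictly decreasing and equals $1/a_0$ at zero, so
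\[
\Pi''(a_0)=a_0\,\varphi(t_0)/\Phi(t_0)-1>0 .
\]
The first-order approach thus fails at reservation utilities arbitrarily close to the bound.

\medskip\emph{Part (iii).} Let $M_j(a):=\E_a[T^j]$. Then $M_1'>0$ and $M_1''\leq0$ on $\mathcal A$. By compactness there is $C>0$ with
\[
M_2''(a)-M_2'(a_0)\,M_1''(a)/M_1'(a_0)\leq C\quad\text{for all }a,a_0\in\mathcal A.
\]
Set $\varepsilon:=\underline c''/C$. Given $a_0$, define $b$ by $\varepsilon[M_2'(a_0)-2bM_1'(a_0)]=\kappa$, and let $\xi:=\varepsilon(T-b)^2$. The function $a\mapsto\E_a\xi$ has slope $\kappa$ at $a_0$, and its second derivative is
\[
\varepsilon\Bigl[M_2''(a)-\frac{M_2'(a_0)}{M_1'(a_0)}M_1''(a)\Bigr]+\kappa\,\frac{M_1''(a)}{M_1'(a_0)}\leq\underline c''.
\]
So $a_0$ maximizes $\E_a\xi-c(a)$. The maximum is continuous in $a_0$, and is therefore below a constant $C'$ that does not depend on $a_0$. If $\bar U\geq\uu+C'$, the proxy $\psi:=\xi+\E v_\lambda-\E\xi$ is convex in the score and at least $\uu$. Lemma~\ref{lem:compare} then gives \eqref{GIC}. \qed

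\end{document}
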